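\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Rind}{\operatorname{Rind}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}

\title{Semi-orthogonal decompositions for non-reduced parabolic subgroups and full exceptional collections on varieties of unseparated flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
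Let $G$ be a split simply connected semi-simple group over a field of characteristic $p>0$, and let $P$ be a subgroup scheme, reduced or not, that contains a Borel subgroup. We decompose the bounded derived category $\Db(\rep(P))$ into finitely many copies of $\Db(\rep(G))$, compatibly with tensoring by $G$-modules. There is no restriction on $p$ or on the root system. The argument rests on the classification of parabolic subgroup schemes by Wenzel and Maccan, on the theorem of Samokhin and van der Kallen for reduced $P$, and on a separate study of an exotic fivefold of type $G_2$ in characteristic two. It follows that a projective homogeneous variety over an algebraically closed field has a full exceptional collection exactly when it has no abelian factor. We also compute the algebraic $K$-theory of the inner twisted forms of $G/P$.
\end{abstract}

\tableofcontents

\section{Introduction}

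\subsection{The context}

Let $G$ be a split simply connected semi-simple group over a field $k$, with a split maximal torus $T$, a Borel subgroup $B\supset T$ and Weyl group $W$. A \emph{parabolic subgroup scheme} is a closed subgroup scheme $P\supset B$. The quotient $G/P$ is a smooth projective variety. We write $W_P$ for the Weyl group of the ordinary parabolic subgroup $P_{\mathrm{red}}$.

The problem of finding full exceptional collections on homogeneous varieties goes back to Beilinson \cite{Bei} and Kapranov \cite{Kap}; see \cite{KP} for its history. For reduced $P$ it has been solved by Samokhin and van der Kallen \cite{SvdK}, over every field and over $\mathbb Z$. In characteristic zero this accounts for all the varieties $G/P$.

In characteristic $p>0$ it does not. Once $G$ is simple of rank at least two, non-reduced subgroups give infinitely many further varieties, the \emph{varieties of unseparated flags} of \cite{HL}, \cite{Wen}. Their list in characteristics two and three was completed by Maccan \cite{Mac1}, \cite{Mac2}. These varieties need not be Frobenius split, and they may violate Kodaira vanishing \cite{Lau}, \cite{LR}, even when they are Fano \cite{Tot}. So the vanishing theorems that one has on ordinary flag varieties are not available for them. Some of them, such as those of \cite{LR}, are visibly projective bundles over projective spaces, and then \cite{Orl} provides a collection. We know of no treatment of the general case. We prove:

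\begin{theorem}[Theorem \ref{th:main}]\label{th:1}
Let $k$ have characteristic $p>0$. For every parabolic subgroup scheme $P\subset G$, the category $\Db(G/P)$ has a full exceptional collection. It consists of $|W/W_P|$ complexes of $G$-equivariant vector bundles.
\end{theorem}

\begin{theorem}[cf.\ Section \ref{sec:SOD}]\label{th:2}
With $n=|W/W_P|$, there is a $G$-linear semi-orthogonal decomposition
\[
\Db(\rep(P))=\langle \mathsf E_1,\dots,\mathsf E_n\rangle
\]
in which every $\mathsf E_i$ is equivalent to $\Db(\rep(G))$.
\end{theorem}

In particular, the representation ring $R(P)$ is free of rank $n$ over $R(G)$, as in Steinberg's theorem \cite{St} for reduced $P$. Theorem \ref{th:1} also settles the existence problem for all projective homogeneous varieties.

\begin{corollary}\label{cor:3}
Let $X$ be a projective variety over an algebraically closed field, on which a smooth connected algebraic group acts transitively. Then $\Db(X)$ has a full exceptional collection if and only if the Albanese variety of $X$ is trivial.
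\end{corollary}

The twisted forms of the varieties $G/P$ are the \emph{projective pseudo-homogeneous varieties}, whose Chow motives were studied by Srinivasan \cite{Sri}. For reduced $P$, the $K$-theory of twisted forms was computed by Panin \cite{Pan}, and their derived categories were decomposed by Ananyevskiy and Samokhin \cite{AS}. For inner forms we remove the reducedness assumption.

\begin{theorem}[cf.\ Section \ref{sec:twist}]\label{th:4}
Let $X$ be the twist of $G/P$ by a torsor over $k$ under the adjoint group of $G$. There are Tits algebras $A_1,\dots,A_n$ of this torsor and a semi-orthogonal decomposition
\[
\Db(X)=\langle \Db(A_1),\dots,\Db(A_n)\rangle .
\]
Hence $K_*(X)\cong\bigoplus_i K_*(A_i)$.
\end{theorem}

\subsection{Outline of the proof}

The natural map $G/P_{\mathrm{red}}\to G/P$ is bijective, but it is inseparable, and pull-back along it is not fully faithful. We therefore do not try to descend a collection from $G/P_{\mathrm{red}}$. Instead we fibre $G/P$ over a smaller homogeneous variety. The base has to be chosen with care, because a projection $G/P\to G/Q$ may have all its fibres non-reduced; see Subsection \ref{subsec:baby}.

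After dividing out the kernels of isogenies that lie in $P$, the classification nearly always provides a \emph{reduced} proper parabolic subgroup $Q\supset P$. The fibre $Q/P$ is then homogeneous under a semi-simple group of smaller rank. We run an induction on equivariant collections, since equivariance lets us spread a collection from one fibre over the whole of $G/P$ (Section \ref{sec:fib}).

The induction stops in type $G_2$ for $p=2$, where $P$ may lie in neither of the two maximal reduced parabolic subgroups. Two new bases appear. One is $\mathbb P^5$. The other is a hyperplane section $X_{\mathfrak l}$ of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$. In characteristic zero, full exceptional collections on $\mathrm{LG}(3,6)$ and on its smooth hyperplane sections are due to Samokhin \cite{Sam1}, \cite{Sam2} and Kuznetsov \cite{Kuz}. We need them in characteristic two.

Section \ref{sec:LG} gives a characteristic-free proof for $\mathrm{LG}(3,6)$, in which fullness is checked on eight Steinberg weights. In Section \ref{sec:exotic} we restrict six of the bundles to $X_{\mathfrak l}$. Their orthogonal turns out to be closed under taking cohomology sheaves. It is also numerically trivial, so it is zero.

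\subsection{Discussion}

Our collections are assembled from those of \cite{SvdK}. We do not claim that they are strong, that their members are vector bundles, or that their order refines the Bruhat order. Outer twisted forms are not treated.

\subsection{Leitfaden}
\[
\begin{array}{ccccc}
\text{Theorem \ref{th:SvdK}(2)}&\longrightarrow&\text{Proposition \ref{prop:LG}}&\longrightarrow&\text{Proposition \ref{prop:exotic}}\\
&&&&\downarrow\\
\text{Theorem \ref{th:class}}&\longrightarrow&\text{Corollary \ref{cor:three}}&\longrightarrow&\text{Theorem \ref{th:main}}\\
&&&\nearrow&\downarrow\\
\text{Theorem \ref{th:SvdK}(1)}&\longrightarrow&\text{Proposition \ref{prop:levi}}&&\text{Theorems \ref{th:2}, \ref{th:4}}
\end{array}
\]

\section{Generalities}

\subsection{Notation}

We follow \cite{Jan}. The roots of $B$ are negative, $\Pi$ is the set of simple roots, the $\omega_\alpha$ are the fundamental weights, and $\rho$ is their sum. For $\alpha\in\Pi$, let $P^\alpha\supset B$ be the maximal reduced parabolic subgroup whose Levi subgroup has simple roots $\Pi\setminus\{\alpha\}$. In characteristic $p$, let $F\colon G\to G$ be the Frobenius homomorphism over $k$ given by the split $\mathbb F_p$-form of $G$.

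The category of finite-dimensional modules of a group scheme $H$ is denoted $\rep(H)$. For any parabolic subgroup scheme $P$, the associated sheaf functor $\Ll=\Ll_{G/P}$ identifies $\rep(P)$ with the category of $G$-equivariant coherent sheaves on $G/P$. These sheaves are locally free.

\subsection{Exceptional collections}

Let $X$ be a smooth projective variety over $k$, and let $\Db(X)$ be its bounded derived category of coherent sheaves. We write $\hull(S)$ for the smallest strictly full triangulated subcategory containing $S$.

A sequence $(\mathcal E_1,\dots,\mathcal E_n)$ is \emph{exceptional} if $\RHom(\mathcal E_i,\mathcal E_i)=k$ and $\RHom(\mathcal E_j,\mathcal E_i)=0$ for $j>i$. Its hull is then admissible, hence thick \cite{Bon}. The sequence is \emph{full} if its right orthogonal is zero, or equivalently if its hull is $\Db(X)$.

\begin{lemma}\label{lem:field}
A sequence in $\Db(X)$ is a full exceptional collection if and only if it becomes one over an algebraic closure $\bar k$.
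\end{lemma}
\begin{proof}
Extension of scalars commutes with $\RHom$ and kills no non-zero object. This shows that exceptionality may be tested over $\bar k$, and that fullness descends. If the collection is full over $k$, then its hull contains all powers of an ample line bundle. The same holds over $\bar k$, and these powers have zero right orthogonal.
\end{proof}

\begin{definition}
An \emph{equivariant collection} for $(G,P)$ is a sequence $E_1,\dots,E_n$ in $\Db(\rep(P))$, with $n=|W/W_P|$, such that $(\Ll(E_1),\dots,\Ll(E_n))$ is a full exceptional collection on $G/P$.
\end{definition}

\section{Rappels: reduced parabolic subgroups}

Let $Q\supset B$ be a reduced parabolic subgroup. If $\lambda$ is dominant for the Levi subgroup of $Q$, put $\Vv(\lambda)=\Ll_{G/Q}(\operatorname{ind}_B^Q k_\lambda)$. The \emph{Steinberg weights} of $Q$ \cite{St} are the weights
\begin{equation}\label{eq:St}
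w\Big(\sum_{\alpha\in\Pi,\ w\alpha<0}\omega_\alpha\Big),
\end{equation}
where $w$ runs over the elements of $W$ for which $w\rho$ is dominant for the Levi subgroup.

\begin{theorem}[{Samokhin--van der Kallen, \cite[Section 14]{SvdK}}]\label{th:SvdK}
Let $k$ be any field and let $Q$ be reduced.
\begin{enumerate}
\item The pair $(G,Q)$ has an equivariant collection.
\item A thick subcategory of $\Db(G/Q)$ that contains $\Vv(\lambda)$ for every Steinberg weight $\lambda$ of $Q$ is all of $\Db(G/Q)$.
\end{enumerate}
\end{theorem}

Part (2) comes from the generation theorem for $\rep(Q)$ in \emph{loc.\,cit.} That theorem shows that such a subcategory contains every equivariant vector bundle, and so every power of an ample line bundle.

\section{Rappels: non-reduced parabolic subgroups}

Let $k$ have characteristic $p>0$. Suppose that $G$ is of type $B_n$, $C_n$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$. Then $F$ factors through the \emph{very special isogeny} from $G$ to the simply connected group with the dual root system. This isogeny is a Frobenius map on the short root subgroups and an isomorphism on the long ones.

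Suppose next that $G$ is of type $G_2$ and $p=2$. The simple module $V$ whose weights are the six short roots carries an invariant symplectic form, so $G\subset\mathrm{Sp}(V)$. Let $P_{\mathfrak h}$ be the scheme-theoretic stabilizer of the $B$-stable line in $V$. Let $P_{\mathfrak l}$ be that of the Lagrangian subspace spanned by the negative weight spaces.

The next theorem is due to Wenzel \cite{Wen} for $p>3$ (see also \cite{HL}), and to Maccan in general. Part (1) is the main result of \cite{Mac2}, and the other parts are in \cite{Mac1}.

\begin{theorem}\label{th:class}
Let $k$ be algebraically closed.
\begin{enumerate}
\item Every parabolic subgroup scheme $P$ is an intersection $\bigcap_\alpha Q^\alpha$. Here $\alpha$ runs over the simple roots with $P_{\mathrm{red}}\subset P^\alpha$, and $Q^\alpha$ is a subgroup scheme with reduced part $P^\alpha$.
\item Let $G$ be simple and let $Q$ have reduced part $P^\alpha$. Outside the situation of (3), $Q$ is the preimage of a reduced parabolic subgroup under a composite, possibly empty, of Frobenius maps and very special isogenies.
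\item Let $G$ be of type $G_2$, let $p=2$ and let $\alpha$ be short. A subgroup scheme with reduced part $P^\alpha$ is the preimage of $P^\alpha$, $P_{\mathfrak h}$ or $P_{\mathfrak l}$ under $F^r$ for some $r\geq0$.
\item In the situation of (3), both $P_{\mathfrak h}$ and $P_{\mathfrak l}$ lie between $P^\alpha$ and $F^{-1}(P^\alpha)$. One has $G/P_{\mathfrak h}=\mathbb P(V)$, and $G/P_{\mathfrak l}$ is a hyperplane section of $\mathrm{LG}(3,V)$.
\end{enumerate}
\end{theorem}

All the subgroups and isogenies in this list are defined over $\mathbb F_p$, and equality of subgroup schemes can be checked over $\bar k$. So the list describes the parabolic subgroup schemes over any field of characteristic $p$.

\begin{corollary}\label{cor:three}
Let $G$ be simple and $P\neq G$. Let $\varphi\colon G\to G'$ be the very special isogeny if there is one, and let $\varphi=F$ otherwise. At least one of the following holds.
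\begin{itemize}
\item[(a)] $P$ lies in a proper reduced parabolic subgroup.
\item[(b)] $P$ contains $\ker\varphi$.
\item[(c)] $G$ is of type $G_2$ and $p=2$. Moreover $P=Q$ or $P=Q\cap(F^s)^{-1}(P^\beta)$, where $Q\in\{P_{\mathfrak h},P_{\mathfrak l}\}$, $s\geq1$, and $\beta$ is the long simple root.
\end{itemize}
\end{corollary}
\begin{proof}
Write $P=\bigcap Q^\alpha$. If some $Q^\alpha$ is reduced, we have (a), so assume that none is. If one of them is $P_{\mathfrak h}$ or $P_{\mathfrak l}$, we have (c). Otherwise each $Q^\alpha$ is a preimage under a non-empty composite of Frobenius maps and very special isogenies. Every such composite factors through $\varphi$, which gives (b).
\end{proof}

\section{Equivariant collections and fibrations}\label{sec:fib}

\subsection{Fibrations with smooth fibre}

The following relative form of Orlov's projective bundle formula is well known, cf.\ \cite{Sam3}. We include the proof, since $Q$ may be non-reduced.

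\begin{lemma}\label{lem:fib}
Let $P\subset Q$ be parabolic subgroup schemes with $Q/P$ smooth. Let $C_1,\dots,C_n$ be an equivariant collection for $(G,Q)$. Let $E_1,\dots,E_m\in\Db(\rep(P))$, with $m=|W_Q/W_P|$, be such that the $\Ll(E_i)$ restrict to a full exceptional collection on $Q/P$. Then the $E_i\otimes C_j$, ordered lexicographically by $(i,j)$, form an equivariant collection for $(G,P)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:field} we may assume $k=\bar k$. The projection $\pi\colon G/P\to G/Q$ is flat and projective, and its closed fibres are the translates of $Q/P$ by $G(k)$. Put $\mathcal E_i=\Ll(E_i)$ and $\Cc_j=\Ll_{G/Q}(C_j)$. By equivariance, the $\mathcal E_i$ restrict to a full exceptional collection on every closed fibre.

Put $\mathcal K_{ii'}=\mathrm R\pi_*(\mathcal E_i^*\otimes\mathcal E_{i'})$. By base change, its derived fibre at a closed point is $\RHom(\mathcal E_i,\mathcal E_{i'})$ computed on the corresponding fibre of $\pi$. So $\mathcal K_{ii'}=0$ for $i>i'$, and the unit $\Oo\to\mathcal K_{ii}$ is an isomorphism. Exceptionality now follows from
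\[
\RHom(\mathcal E_i\otimes\pi^*\Cc_j,\ \mathcal E_{i'}\otimes\pi^*\Cc_{j'})=\RHom(\Cc_j,\ \Cc_{j'}\otimes\mathcal K_{ii'}).
\]

Let $\mathcal M$ be right orthogonal to all the $\mathcal E_i\otimes\pi^*\Cc_j$. As the $\Cc_j$ form a full collection, $\mathrm R\pi_*(\mathcal E_i^*\otimes\mathcal M)=0$ for all $i$. By base change, the derived restriction of $\mathcal M$ to each closed fibre is orthogonal to a full collection, so it vanishes. Hence $\mathcal M=0$.
\end{proof}

\subsection{Passing to a Levi subgroup}

Let $Q\supset P$ be reduced, with unipotent radical $U_Q$ and Levi subgroup $L\supset T$. Let $L'$ be the derived subgroup of $L$. It is split, semi-simple and simply connected, and $P'=P\cap L'$ contains its Borel subgroup $B\cap L'$.

\begin{proposition}\label{prop:levi}
If $(L',P')$ has an equivariant collection, then so does $(G,P)$.
\end{proposition}
\begin{proof}
Let $S$ be the maximal central torus of $L$ and put $\mu=L'\cap S$. Then $L=(L'\times S)/\mu$, where $\mu$ is embedded by $z\mapsto(z,z^{-1})$. Both $U_Q$ and $S$ lie in $B\subset P$. Therefore
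\[
P/U_Q=P\cap L=(P'\times S)/\mu\qquad\text{and}\qquad Q/P=L'/P'.
\]
In particular $Q/P$ is smooth.

Let $E'_1,\dots,E'_m$ be an equivariant collection for $(L',P')$. The group scheme $\mu$ is diagonalizable and central in $P'$. So a complex of $P'$-modules is the direct sum of its $\mu$-weight subcomplexes. The exceptional object $\Ll(E_i')$ is indecomposable, so all but one of these summands of $E'_i$ are acyclic. We may thus assume that $\mu$ acts on $E'_i$ through a single character $\chi_i$.

Extend $\chi_i$ to a character of $S$, and let $S$ act on $E'_i$ through it. The embedded copy of $\mu$ in $P'\times S$ then acts trivially. So we obtain a complex $E_i$ of $P$-modules whose restriction to $P'$ is $E'_i$. The restriction of $\Ll(E_i)$ to $Q/P=L'/P'$ is $\Ll(E'_i)$. Now apply Theorem \ref{th:SvdK}(1) and Lemma \ref{lem:fib}.
\end{proof}

\section{The Lagrangian Grassmannian $\mathrm{LG}(3,6)$}\label{sec:LG}

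In this section $k$ is any field. Let $V$ be a symplectic space of dimension six, let $M=\mathrm{LG}(3,V)$, and let $U$ be the tautological subbundle. We have an exact sequence
\begin{equation}\label{eq:taut}
0\to U\to V\otimes\Oo\to U^*\to0 .
\end{equation}
With $\Oo(1)=\det U^*$ we have $\Lambda^2U=U^*(-1)$, $\Lambda^2U^*=U(1)$ and $\omega_M=\Oo(-4)$. Put $\Bb=\hull(\Oo,U^*)$. It contains $U$.

\begin{proposition}\label{prop:LG}
The sequence
\[
(\Oo,\ U^*,\ \Oo(1),\ U^*(1),\ \Oo(2),\ U^*(2),\ \Oo(3),\ U^*(3))
\]
is a full exceptional collection on $M$.
\end{proposition}

The proof occupies the next two subsections. We write weights of $\mathrm{Sp}_6$ in the usual basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The simple roots are $\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_2=\varepsilon_2-\varepsilon_3$, $\alpha_3=2\varepsilon_3$, and $\rho=(3,2,1)$. Then
\[
U^*=\Vv(1,0,0),\quad U=\Vv(0,0,-1),\quad \Oo(1)=\Vv(1,1,1),
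\]
\[
S^2U^*=\Vv(2,0,0),\quad S^2U=\Vv(0,0,-2).
\]
The sequence \eqref{eq:taut} induces filtrations on exterior powers, with the following layers:
\begin{align}
\Lambda^2V\otimes\Oo:&\quad U^*(-1),\quad U\otimes U^*,\quad U(1);\label{eq:L2}\\
\Lambda^3V\otimes\Oo:&\quad \Oo(-1),\quad U^*\otimes U^*(-1),\quad U\otimes U(1),\quad \Oo(1).\label{eq:L3}
\end{align}
For any vector bundle $E$, in any characteristic, there is an exact sequence
\begin{equation}\label{eq:S2}
0\to\Lambda^2E\to E\otimes E\to S^2E\to0 .
\end{equation}

\subsection{Cohomology vanishing}

By Kempf vanishing for the Levi subgroup, $\RG(M,\Vv(\lambda))$ is the cohomology $\RG(\lambda)$ of the line bundle of weight $\lambda$ on the full flag variety. For a simple root $\alpha$, the following two rules hold in every characteristic \cite[II 5.2, 5.4]{Jan}.
\begin{itemize}
\item If $\langle\lambda+\rho,\alpha^\vee\rangle=0$, then $\RG(\lambda)=0$.
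\item If $\langle\lambda+\rho,\alpha^\vee\rangle=-1$, then $\RG(\lambda)=\RG(\lambda+\alpha)[-1]$.
\end{itemize}
The simple coroots take the values $a-b$, $b-c$, $c$ on $(a,b,c)$. In the table each arrow is a use of the second rule.
\[
\begin{array}{l|l|c}
\text{bundle}&\lambda+\rho&\RG\\ \hline
\Oo(-1)&(2,1,0)&0\\
\Oo(-2)&(1,0,-1)\to(1,0,1)\to(1,1,0)&0\\
U&(3,2,0)&0\\
U(-1)&(2,1,-1)\to(2,1,1)&0\\
U^*(-1)&(3,1,0)&0\\
U^*(-2)&(2,0,-1)\to(2,0,1)\to(2,1,0)&0\\
S^2U&(3,2,-1)\to(3,2,1)&k[-1]
\end{array}
\]
With Serre duality this shows that $\Oo(-i)$, $U(-i)$ and $U^*(-i)$ are acyclic for $i=1,2,3$. By \eqref{eq:L2}, the bundle $U\otimes U^*(-i)$ is then acyclic for $i=1,2$. By Serre duality it is acyclic for $i=3$ as well.

Next, \eqref{eq:S2} gives $\RG(U\otimes U)=k[-1]$. Tensoring \eqref{eq:taut} with the acyclic bundle $U$, we get $\RG(U\otimes U^*)=k$. Since also $\RG(\Oo)=k$, the sequence in Proposition \ref{prop:LG} is exceptional.

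\subsection{Generation}

Put $\Cc=\hull(\Bb(-2),\Bb(-1),\Bb,\Bb(1))$. It is the hull of a twist of our exceptional sequence, so it is thick. We must show that $\Cc=\Db(M)$.

Formula \eqref{eq:St} gives the following Steinberg weights.
\[
\begin{array}{l|l|l|l}
w\rho&\{\alpha\in\Pi\mid w\alpha<0\}&\lambda&\Vv(\lambda)\\ \hline
(3,2,1)&\emptyset&(0,0,0)&\Oo\\
(3,2,-1)&\alpha_3&(1,1,-1)&(S^2U)(1)\\
(3,1,-2)&\alpha_2&(1,0,-1)&\Vv(1,0,-1)\\
(3,-1,-2)&\alpha_3&(1,-1,-1)&(S^2U^*)(-1)\\
(2,1,-3)&\alpha_1&(0,0,-1)&U\\
(2,-1,-3)&\alpha_1,\alpha_3&(1,-1,-2)&\Vv(1,-1,-2)\\
(1,-2,-3)&\alpha_2&(0,-1,-1)&U^*(-1)\\
(-1,-2,-3)&\alpha_3&(-1,-1,-1)&\Oo(-1)
\end{array}
\]
By Theorem \ref{th:SvdK}(2) it suffices to show that these eight bundles lie in $\Cc$. This is clear for $\Oo$, $U$, $U^*(-1)$ and $\Oo(-1)$.

We claim that
\begin{equation}\label{eq:squares}
U\otimes U(i),\quad U\otimes U^*(i),\quad U^*\otimes U^*(i)\quad\text{lie in $\Cc$ for }-2\leq i\leq1 .
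\end{equation}
Fix such an $i$. Tensoring \eqref{eq:taut} with $U(i)$ and with $U^*(i)$ shows that if one of the three bundles lies in $\Cc$, then all do. The cases $i=-1$ and $i=0$ now follow from \eqref{eq:L2}, twisted by $\Oo(i)$. The case $i=1$ follows from the case $i=-1$ by \eqref{eq:L3}. The case $i=-2$ follows from the case $i=0$ by \eqref{eq:L3}, twisted by $\Oo(-1)$. This proves \eqref{eq:squares}.

By \eqref{eq:S2} and \eqref{eq:squares}, both $(S^2U)(1)$ and $(S^2U^*)(-1)$ lie in $\Cc$.

A tensor product of dual Weyl modules for $\mathrm{GL}_3$ has a good filtration, with the multiplicities of characteristic zero \cite[II 4.21]{Jan}. So $U\otimes U^*$ has a filtration with layers $\Oo$ and $\Vv(1,0,-1)$. Hence $\Vv(1,0,-1)\in\Cc$.

Finally, tensor \eqref{eq:L2} with $U^*(-1)$. The outer layers become $U^*\otimes U^*(-2)$ and $U\otimes U^*$, so the middle layer $U^*\otimes U^*\otimes U(-1)$ lies in $\Cc$. By \eqref{eq:S2} there is an exact sequence
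\[
0\to U\otimes U\to U^*\otimes U^*\otimes U(-1)\to S^2U^*\otimes U(-1)\to0 ,
\]
so $S^2U^*\otimes U(-1)\in\Cc$. This last bundle has a filtration with layers $U^*(-1)$ and $\Vv(1,-1,-2)$. Thus $\Vv(1,-1,-2)\in\Cc$, and Proposition \ref{prop:LG} is proved. \qed

\section{The exotic fivefold}\label{sec:exotic}

In this section $p=2$, the group $G$ is of type $G_2$, and $\alpha$ is the short simple root. Put $X_{\mathfrak l}=G/P_{\mathfrak l}$, and let $\iota\colon X_{\mathfrak l}\to M$ be its $G$-equivariant embedding as a hyperplane section.

\begin{proposition}\label{prop:exotic}
The restrictions of $\Oo,\ U^*,\ \Oo(1),\ U^*(1),\ \Oo(2),\ U^*(2)$ form a full exceptional collection on $X_{\mathfrak l}$. Hence $(G,P_{\mathfrak l})$ has an equivariant collection.
\end{proposition}

\begin{proof}
Step 1. Let $E,E'\in\{\Oo,U^*\}$ and $0\leq j'\leq j\leq2$. There is an exact triangle
\[
\RHom_M(E(j),E'(j'-1))\to\RHom_M(E(j),E'(j'))\to\RHom_{X_{\mathfrak l}}(\iota^*E(j),\iota^*E'(j')).
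\]
Its first term vanishes by Proposition \ref{prop:LG}, because $1\leq j-j'+1\leq3$. So the six restricted bundles form an exceptional collection. Let $\mathcal A$ be its right orthogonal.

Step 2. We show that the classes of the six bundles span $K_0(X_{\mathfrak l})\otimes\mathbb Q$. The map $q\colon G/P^\alpha\to X_{\mathfrak l}$ is finite, flat and surjective. So $q_*q^*$ is multiplication by the class of a vector bundle of positive rank. That class is a unit in $K_0(X_{\mathfrak l})\otimes\mathbb Q$, since classes of rank zero are nilpotent. Hence $q^*$ is injective with rational coefficients. As $G/P^\alpha$ has six Schubert cells, $K_0(X_{\mathfrak l})\otimes\mathbb Q$ has dimension at most six. Our six classes are independent, because their Gram matrix is unitriangular.

Step 3. We show that $\mathcal A$ is closed under taking cohomology sheaves. By Proposition \ref{prop:LG},
\[
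\Db(M)=\langle\Bb(-1),\Bb,\Bb(1),\Bb(2)\rangle .
\]
By adjunction it follows that
\begin{equation}\label{eq:A}
\mathcal A=\{\,\mathcal F\in\Db(X_{\mathfrak l})\mid \iota_*\mathcal F\in\Bb(-1)\,\}.
\end{equation}
By Kempf vanishing, $\RHom_M(\Oo,U^*)$ is concentrated in degree zero. So $\Bb(-1)$ is equivalent to the bounded derived category of modules over the path algebra of a Kronecker quiver \cite{Bon}. The projective modules correspond to direct sums of copies of $\Oo(-1)$ and $U^*(-1)$.

This algebra is hereditary. So every complex of modules is isomorphic to the sum of its shifted cohomology modules, and every module has a projective resolution with two terms. Thus for $\mathcal F\in\mathcal A$ we may write
\[
\iota_*\mathcal F\cong\bigoplus_m\operatorname{cone}(f_m)[-m],
\]
where each $f_m$ is a map between vector bundles that belong to $\Bb(-1)$.

The cohomology sheaves of $\iota_*\mathcal F$ are supported on a divisor. So $\ker f_m$ is a torsion subsheaf of a vector bundle, and it vanishes. Therefore
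\[
\iota_*\mathcal H^m(\mathcal F)\cong\operatorname{coker}f_m\cong\operatorname{cone}(f_m)\in\Bb(-1).
\]
By \eqref{eq:A}, the sheaf $\mathcal H^m(\mathcal F)$ lies in $\mathcal A$.

Step 4. Let $\mathcal H$ be a sheaf in $\mathcal A$. The linear form $\chi(-,\mathcal H)$ vanishes on the six bundles. By Step 2 it vanishes on every $\Oo(-m)$. So the Hilbert polynomial of $\mathcal H$ is zero, and $\mathcal H=0$. By Step 3 we conclude that $\mathcal A=0$.

The six bundles are $G$-equivariant and $|W/W_{P_{\mathfrak l}}|=6$. This gives the last assertion.
\end{proof}

\section{Full exceptional collections in $\Db(G/P)$}

\begin{theorem}\label{th:main}
Let $k$ have characteristic $p>0$. Every pair $(G,P)$ has an equivariant collection.
\end{theorem}

\begin{proof}
Let $d(P)$ be the degree of the finite map $G/P_{\mathrm{red}}\to G/P$. We use induction on the rank of $G$, and for fixed rank we use induction on $d(P)$. If $P=G$, the trivial module is an equivariant collection. So assume $P\neq G$.

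Suppose that $G=\prod G_i$ has several simple factors. Each $Q^\alpha$ in Theorem \ref{th:class}(1) contains all the factors but one. Hence $P=\prod P_i$ with $P_i\subset G_i$. The pairs $(G_i,P_i)$ have equivariant collections by induction, and Lemma \ref{lem:fib} shows that their external products give one for $(G,P)$.

Now let $G$ be simple. We go through the cases of Corollary \ref{cor:three}.

Case (a). The group $L'$ attached to a proper reduced parabolic subgroup $Q\supset P$ has smaller rank than $G$. Apply the induction hypothesis and Proposition \ref{prop:levi}.

Case (b). Here $P=\varphi^{-1}(P')$ for a parabolic subgroup scheme $P'$ of $G'$, and $G/P=G'/P'$. The isogeny identifies the Weyl groups, as well as their parabolic subgroups. We have a factorization
\[
G/P_{\mathrm{red}}\to G'/P'_{\mathrm{red}}\to G'/P'.
\]
The Lie algebra of $\ker\varphi$ contains the root space of the highest short root, where all roots count as short in the simply laced case. That root involves every simple root, so $\ker\varphi\not\subset P_{\mathrm{red}}$. Hence the first map has degree greater than one, and $d(P')<d(P)$. By induction $(G',P')$ has an equivariant collection. Pull it back along $P\to P'$.

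Case (c). The pair $(G,Q)$ has an equivariant collection. For $Q=P_{\mathfrak h}$ it is Beilinson's collection $(\Oo,\dots,\Oo(5))$ on $\mathbb P(V)$. For $Q=P_{\mathfrak l}$ it is given by Proposition \ref{prop:exotic}.

It remains to treat $P=Q\cap(F^s)^{-1}(P^\beta)$ with $s\geq1$. Let $\alpha$ be the short simple root. By Theorem \ref{th:class}(4), $F^s$ maps $Q$ onto $P^\alpha$. The preimage in $Q$ of $P^\alpha\cap P^\beta=B$ is $P$. Therefore
\[
Q/P\cong P^\alpha/B\cong\mathbb P^1 .
\]
The character $\omega_\beta\circ F^s$ of $P$ gives the line bundle of degree one on this curve. Apply Lemma \ref{lem:fib}, taking for $E_1$ the trivial module and for $E_2$ this character.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
By \cite{SdS}, the variety $X$ is a product $A\times G/P$, where $A$ is an abelian variety, $G$ is semi-simple, and $P$ is a parabolic subgroup scheme. We may take $G$ simply connected. The factor $A$ is the Albanese variety of $X$.

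If $A$ is trivial, apply Theorem \ref{th:main} in positive characteristic and Theorem \ref{th:SvdK} in characteristic zero. If $A$ is not trivial, then $\operatorname{Pic}(X)$ has infinitely many torsion elements. The determinant $K_0(X)\to\operatorname{Pic}(X)$ is surjective, so $K_0(X)$ is not finitely generated. This rules out a full exceptional collection.
\end{proof}

\subsection{Baby case: twisted incidence varieties}\label{subsec:baby}

Let $G=\mathrm{SL}_3$ and let $q>1$ be a power of $p$. The threefold
\[
X=\{x_0y_0^q+x_1y_1^q+x_2y_2^q=0\}\subset\mathbb P^2_x\times\mathbb P^2_y
\]
is homogeneous, with $G$ acting on $y$ in the standard way. The geometric fibres of $X\to\mathbb P^2_x$ are lines of multiplicity $q$. The stabilizer of a point of $\mathbb P^2_y$ is reduced, so Case (a) selects the other projection, which is a $\mathbb P^1$-bundle. With Beilinson's collection on the base, Lemma \ref{lem:fib} gives the six line bundles $\Oo(a,b)$ with $0\leq a\leq1$ and $0\leq b\leq2$.

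\section{Semi-orthogonal decomposition of $\Db(\rep(P))$ as a $G$-linear category}\label{sec:SOD}

A semi-orthogonal decomposition of $\Db(\rep(P))$ is called \emph{$G$-linear} if its components are stable under tensoring with objects of $\Db(\rep(G))$.

\begin{proof}[Proof of Theorem \ref{th:2}]
The complex of vector spaces underlying $\Rind_P^G(N)$ is $\RG(G/P,\Ll(N))$, by \cite[I 5.12]{Jan}. This does not require $P$ to be reduced. Since $G/P$ is projective, $\Rind_P^G$ defines a functor $\Db(\rep(P))\to\Db(\rep(G))$, right adjoint to restriction.

Let $E_1,\dots,E_n$ be an equivariant collection for $(G,P)$. The functor
\[
\Phi_i\colon\Db(\rep(G))\to\Db(\rep(P)),\qquad N\mapsto N\otimes E_i,
\]
has the right adjoint $\Phi_i^!=\Rind_P^G(E_i^*\otimes-)$. The tensor identity \cite[I 4.8]{Jan} gives
\[
\Phi_j^!\Phi_i(N)=N\otimes\Rind_P^G(E_j^*\otimes E_i).
\]
The complex underlying the second factor is $\RHom(\Ll(E_j),\Ll(E_i))$. So $\Phi_j^!\Phi_i=0$ for $j>i$, and the unit $\mathrm{id}\to\Phi_i^!\Phi_i$ is an isomorphism. Thus the $\Phi_i$ are fully faithful, and their images $\mathsf E_i$ form a semi-orthogonal sequence of right admissible subcategories. Each $\mathsf E_i$ is stable under tensoring with $\Db(\rep(G))$.

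If $\Phi_i^!(N)=0$ for all $i$, then $\Ll(N)$ is right orthogonal to a full exceptional collection, so $N=0$. Hence the $\mathsf E_i$ generate $\Db(\rep(P))$.
\end{proof}

\section{Twisted forms}\label{sec:twist}

Let $Z$ be the scheme-theoretic centre of $G$. It lies in $P$, so $\bar G=G/Z$ acts on $G/P$. Fix a $\bar G$-torsor $\gamma$ over $k$ and let $X={}_\gamma(G/P)$ be the twisted variety.

If $Z$ acts on a non-zero $N\in\rep(G)$ through a character, then $\bar G$ acts on the algebra $\operatorname{End}_k(N)$. The twist ${}_\gamma\operatorname{End}_k(N)$ is a central simple algebra, which we call a \emph{Tits algebra} of $\gamma$. The twisting argument below is the one used for reduced $P$ in \cite{Pan} and \cite{AS}.

\begin{proof}[Proof of Theorem \ref{th:4}]
Let $E_1,\dots,E_n$ be an equivariant collection for $(G,P)$. As in the proof of Proposition \ref{prop:levi}, we may assume that $Z$ acts on $E_i$ through a character $\chi_i$. Choose a dominant weight whose restriction to $Z$ is $\chi_i^{-1}$, and let $N_i$ be its dual Weyl module.

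Then $N_i\otimes\Ll(E_i)$ is a bounded complex of $\bar G$-equivariant vector bundles. Twisting it term by term gives an object $\mathcal E_i\in\Db(X)$ with an action of the Tits algebra $A_i={}_\gamma\operatorname{End}_k(N_i)$.

Over $\bar k$ the torsor splits and $\mathcal E_i$ becomes $N_i\otimes\Ll(E_i)$. It follows that $A_i\to\RHom(\mathcal E_i,\mathcal E_i)$ is a quasi-isomorphism, and that $\RHom(\mathcal E_j,\mathcal E_i)=0$ for $j>i$. It also follows that the $\mathcal E_i$ have zero right orthogonal.

So the functors $-\otimes_{A_i}\mathcal E_i\colon\Db(A_i)\to\Db(X)$ are fully faithful, with right adjoints $\RHom(\mathcal E_i,-)$, and their images form a semi-orthogonal decomposition. The formula for $K_*(X)$ follows from the additivity of $K$-theory.
\end{proof}

\end{document}
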